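\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Faber--Krahn for the superquadratic ergodic constant]
{Faber--Krahn inequality for the ergodic constant of superquadratic Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ergodic constant of the equation $\Delta w=|Dw|^q+c$ with state constraints is known to satisfy a Faber--Krahn inequality when $1<q\le2$. We treat the superquadratic range $q>2$: the ball is the minimizer at given volume among convex domains in every dimension, and among all simply connected domains in the plane. The same argument shows that, among convex domains of given perimeter, only the ball minimizes the principal eigenvalue of any concave, homogeneous, rotation invariant, uniformly elliptic operator. This includes Pucci's minimal operator with an arbitrary ellipticity ratio. The proofs rest on flux identities across the level sets of $|Dw|$, rather than of $w$.
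\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The theorem of Faber \cite{Faber} and Krahn \cite{Krahn}, which answered a question of Rayleigh, says that balls have the least first Dirichlet eigenvalue among sets of given volume. Stochastic control places this eigenvalue in a one-parameter family. For $q>1$ and a bounded open set $\Omega\subset\R^n$, $n\ge2$, let
\begin{equation}\label{f:def-c}
c_q(\Omega):=\sup\big\{c\in\R:\ \exists\, w\in C^2(\Omega)\text{ with }\Delta w-|Dw|^q\ge c\text{ in }\Omega\big\}.
\end{equation}
The substitution $w=-\log u$ shows that $c_2(\Omega)$ is the first eigenvalue. For general $q$ and smooth $\Omega$, the number $c_q(\Omega)$ is the \emph{ergodic constant} of Lasry and Lions \cite{LL}, see also \cite{BPT}. It is the only $c$ for which
\begin{equation}\label{f:HJ}
\Delta w=|Dw|^q+c\qquad\text{in }\Omega
\end{equation}
has a solution with state constraints at the boundary. It is also the least long-run average cost of confining a Brownian particle to $\Omega$, when a drift $b$ costs a fixed multiple of $|b|^{q'}$, with $q'=q/(q-1)$. Only the definition \eqref{f:def-c} will be used below.

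For $q\neq2$ no Rayleigh quotient is available. Nevertheless, Ferone, Giarrusso, Messano and Posteraro \cite{FGMP} proved the Faber--Krahn inequality for $c_q$ when $1<q\le2$. This restriction is built into Schwarz symmetrization. Formally, the flux of a solution to \eqref{f:HJ} across its level sets obeys
\[
\frac{d}{dt}\int_{\{w=t\}}|Dw|\,d\mathcal H^{n-1}
=\int_{\{w=t\}}\big(c\,|Dw|^{-1}+|Dw|^{q-1}\big)\,d\mathcal H^{n-1},
\]
and the power $q-1$ can be interpolated between the powers $-1$ and $1$ only if $q\le2$. To our knowledge, the superquadratic range has remained open for every $q>2$, even for convex planar domains.

Our main result concerns this range. We denote by $\Omega^*$ a ball with the volume of $\Omega$.

\begin{theorem}[Faber--Krahn inequality]\label{t:ergodic}
Let $q>2$, and let $\Omega\subset\R^n$ be a bounded domain. Assume that either
\begin{itemize}
\item[(i)] $\Omega$ is convex, or
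\item[(ii)] $n=2$ and $\Omega$ is simply connected.
\end{itemize}
Then
\begin{equation}\label{f:FK}
c_q(\Omega)\ge c_q(\Omega^*).
\end{equation}
If equality holds, then $\Omega$ is a ball in case \textup{(i)}, and a disk up to a null set in case \textup{(ii)}.
\end{theorem}

The method also applies to fully nonlinear eigenvalue problems. Let $F$ be a concave, positively $1$-homogeneous function on symmetric matrices, invariant under orthogonal conjugation, such that for some $0<\mu\le M$
\begin{equation}\label{f:ellipticity}
\mu\tr S\le F(X+S)-F(X)\le M\tr S\qquad\text{whenever }S\ge0.
\end{equation}
The model is Pucci's minimal operator $F(X)=\min\{\tr(BX):\mu I\le B\le MI\}$. The principal eigenvalue of $F$ is
\[
\lambda_F(\Omega):=\sup\big\{\lambda:\ \exists\,u>0\text{ with }F(D^2u)+\lambda u\le0\text{ in }\Omega\text{ in the viscosity sense}\big\}.
\]

\begin{theorem}[Perimeter constraint]\label{t:pucci}
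Let $n\ge3$, let $F$ be as above, and let $\Omega\subset\R^n$ be a bounded convex domain. If $\Omega^\sharp$ is a ball with the perimeter of $\Omega$, then
\begin{equation}\label{f:perimeter}
\lambda_F(\Omega)\ge\lambda_F(\Omega^\sharp),
\end{equation}
with equality if and only if $\Omega$ is a ball.
\end{theorem}

There is no condition on the ratio $M/\mu$. Isoperimetric questions for Pucci's operators were studied by Birindelli and Leoni \cite{BL}, and later by Mallick and Verma \cite{MV}, for the maximal operator on special families of domains. For the operators of Theorem~\ref{t:pucci}, the best sharp bound we know is that balls are optimal at given \emph{mean width}. It follows from the Brunn--Minkowski inequality of Crasta and Fragal\`a \cite{CF20}; see also Salani \cite{Salani}. In the plane, mean width and perimeter are proportional. For $n\ge3$, inequality \eqref{f:perimeter} is strictly stronger on every convex domain other than a ball, and it implies that balls are optimal for each intrinsic volume of order at most $n-1$.

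Let us also state what is not proved here. Theorem~\ref{t:ergodic} leaves open the case of nonconvex domains for $n\ge3$ and of multiply connected planar domains. Theorem~\ref{t:pucci} makes no claim under a volume constraint.

Our starting point is the recent proof by Crasta and Fragal\`a \cite{CF26} of the Faber--Krahn inequality for the normalized $p$-Laplacian. They replace the missing variational structure by a flux identity on level sets, and turn it into a radial differential inequality for which the ball gives equality. Their range of parameters is limited by an interpolation like the one above. We follow their scheme, but we compute fluxes across the level sets of $|Dw|$. On these sets the term $|Dw|^q$ is constant, so that nothing has to be interpolated.

The price is that the isoperimetric inequality no longer bounds the flux from below, and the bound has to come from the equation. Suppose for a moment that $w$ is smooth and strictly convex, with Legendre transform $\varphi$. The level sets of $|Dw|$ are then the images of the spheres $\partial B_\rho$ under $D\varphi$. Let $\Phi_j(\rho)$ be $\rho^j$ times the mean over $B_\rho$ of the $j$-th normalized symmetric function of $D^2\varphi$. Up to constants, $\Phi_n$ is the volume of $\{|Dw|<\rho\}$, and $\rho\,\Phi_{n-1}$ is the flux of $Dw$ across its boundary. For the radial solution one has $\Phi_j=r^j$, where $r(\rho)$ is the radius at which $|Dw|=\rho$. In general we show that
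\begin{equation}\label{f:chain-formal}
\Phi_j'+\frac{j\alpha}{\rho}\,\Phi_j\ \ge\ j\Big(r'+\frac{\alpha r}{\rho}\Big)\Phi_{j-1},\qquad j=1,\dots,n-1,
\end{equation}
for a function $\alpha\ge0$ which depends only on the radial solution. Since $\Phi_0=1$, the bound $\Phi_j\ge r^j$ passes from each order to the next. It gives the perimeter inequality at $j=n-1$. For equation \eqref{f:HJ}, one more step reaches the volume.

Several ingredients come from elsewhere. The use of the gradient map on the lower contact set belongs to the Alexandrov--Bakelman--Pucci method, see \cite{Cabre}, and to the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. The divergence structure of symmetric functions is due to Reilly \cite{Reilly}; Tso \cite{Tso} used it, on the level sets of the solution, to symmetrize Hessian equations. The projection formula behind Lemma~\ref{l:geometric} is a smooth instance of the Cauchy--Kubota formulas of Colesanti, Ludwig and Mussnig \cite{CLM}. What we add is the chain \eqref{f:chain-formal}, together with a planar version which does not require convexity.

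Section~\ref{s:prelim} contains the background on radial solutions, approximate solutions and convex bodies. Section~\ref{s:reduction} reduces both theorems, for convex domains, to a system of radial inequalities, which is proved in Section~\ref{s:proof}. Equality is discussed in Section~\ref{s:rigidity}, and simply connected planar domains in Section~\ref{s:plane}.

\section{Preliminaries}\label{s:prelim}

\subsection{On the two operators and their radial solutions}

We handle two cases together:
\begin{align*}
&\text{(E)}&&\Lambda:=c_q,\ q>2,&&\G(y,Q):=\tr Q-|y|^q;\\
&\text{(P)}&&\Lambda:=\lambda_F,&&\G(y,Q):=-F(y\otimes y-Q).
\end{align*}
In both, $\Lambda$ is translation invariant and nonincreasing under inclusion. The function $\G$ is continuous and convex in $Q$. It satisfies \eqref{f:ellipticity} in the variable $Q$, with $\mu=M=1$ in case (E), and $\G(Oy,OQO^T)=\G(y,Q)$ for orthogonal $O$. Hence
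\[
G(\rho,a,b):=\G\big(\rho\xi,\ a\,\xi\otimes\xi+b\,(I-\xi\otimes\xi)\big)
\]
does not depend on the unit vector $\xi$. We put $\Gamma:=(n-1)M/\mu$.

In case (P) we use the following facts \cite{QS,Armstrong}. On a smooth bounded domain $D$ one has $0<\lambda_F(D)<\infty$. There is $u\in C(\overline D)$, positive in $D$ and zero on $\partial D$, with $F(D^2u)+\lambda_F(D)u=0$, and it is unique up to a factor. By the Evans--Krylov theory \cite[Chapters~6 and~8]{CC}, $u\in C^2(D)$. Thus $w=-\log u$ solves $\G(Dw,D^2w)=\lambda_F(D)$ and tends to $+\infty$ at $\partial D$.

\begin{lemma}[Radial profile]\label{l:radial}
The map $R\mapsto\Lambda(B_R)$ is a decreasing bijection of $(0,\infty)$. If $\Lambda(B_R)=c$, there is an increasing $C^1$ diffeomorphism $r=r(\,\cdot\,;c)$ of $(0,\infty)$ onto $(0,R)$ such that, setting $a_0:=1/r'$ and $b_0:=\rho/r$,
\begin{equation}\label{f:profile}
G(\rho,a_0,b_0)=c,\qquad\int_1^\infty\rho\,r'(\rho)^2\,d\rho<\infty .
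\end{equation}
In case \textup{(E)} one has moreover
\begin{equation}\label{f:profile-E}
\frac cn\le b_0\le a_0\le b_0+\rho^q,\qquad r(\rho;c)=c^{-1/q'}\,r(c^{-1/q}\rho;1).
\end{equation}
\end{lemma}

\begin{proof}
In each case $r$ is the inverse of the derivative $\gamma$ of a radial solution to $\G(Dw,D^2w)=c$.

\emph{Case \textup{(E)}.} Given $c>0$, the contraction principle provides a maximal solution of
\[
\gamma(t)=t^{1-n}\int_0^ts^{n-1}\big(c+\gamma(s)^q\big)\,ds
\]
on an interval $[0,R)$. It is of class $C^1$, with $\gamma(t)\ge ct/n$ and $\gamma'=c+\gamma^q-(n-1)\gamma/t$. As long as $\gamma$ is nondecreasing we have $\gamma/t\le(c+\gamma^q)/n$, and so
\[
\gamma'\ge(c+\gamma^q)/n\ge\gamma/t .
\]
By continuity these inequalities hold on all of $(0,R)$. Thus $R<\infty$, $\gamma$ increases to $+\infty$, and $r'\le n\rho^{-q}$. Together with $a_0-b_0=c+\rho^q-nb_0$ and scaling, this gives \eqref{f:profile}, \eqref{f:profile-E} and $R=R(c)=c^{-1/q'}R(1)$.

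The function $w_c(x):=\int_0^{|x|}\gamma$ solves \eqref{f:HJ} in $B_R$, so $c_q(B_R)\ge c$. Conversely, let $v\in C^2(B_R)$ satisfy $\Delta v-|Dv|^q\ge c'$, and let $\tilde c>c$. Since $R(\tilde c)<R$, the function $w_{\tilde c}-v$ has positive radial derivative near $\partial B_{R(\tilde c)}$, so it has an interior minimum. At that point $Dw_{\tilde c}=Dv$ and $\Delta w_{\tilde c}\ge\Delta v$, whence $c'\le\tilde c$. Therefore $c_q(B_R)=c$.

\emph{Case \textup{(P)}.} By scaling, $\lambda_F(B_R)=R^{-2}\lambda_F(B_1)$. By uniqueness the eigenfunction of $B_R$ is radial, say $z(|x|)$. Then $\gamma:=-z'/z$ belongs to $C^1([0,R))$, vanishes at $0$, and satisfies
\[
f(\gamma'-\gamma^2,\gamma/t)=c,\qquad\text{where }f(s,b):=-F\big(-\operatorname{diag}(s,b,\dots,b)\big).
\]
The function $f$ is strictly increasing in each variable and $f(0,0)=0$, so $\gamma'(0)>0$.

Suppose that $\gamma'$ has a first zero $t_1$. There $\gamma/t$ has negative derivative. For $t$ slightly less than $t_1$ the equation then gives $\gamma'(t)<\gamma(t)^2-\gamma(t_1)^2\le0$, which is impossible. So $\gamma'>0$, and $\gamma$ is unbounded because $z(R)=0$. Finally, \eqref{f:ellipticity} yields $\gamma'\ge\gamma^2-\Gamma\gamma/t$, so that $r'=O(\rho^{-2})$ at infinity.
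\end{proof}

In particular, $0<\Lambda(\Omega)<\infty$ for every bounded domain $\Omega$.

\subsection{On approximate solutions and their Legendre transforms}

In case (E) we work with a Neumann problem of large slope. The next lemma follows from Bernstein's method as in \cite{Lions}; we give the proof for completeness.

\begin{lemma}[Neumann problem]\label{l:neumann}
Let $D$ be a smooth bounded domain, $q>2$ and $N>0$. There are $w\in C^2(\overline D)$ and $c>0$ such that $\Delta w=|Dw|^q+c$ in $D$ and $\partial_\nu w=N$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $s\in[0,N]$ for which the problem with datum $\partial_\nu w=s$ has a solution $(w,c)\in C^{2,1/2}(\overline D)\times\R$ with $\int_Dw=0$. Clearly $0\in J$. On functions of zero mean, the linearized operator
\[
(h,\ell)\mapsto\big(\Delta h-q|Dw|^{q-2}Dw\cdot Dh-\ell,\ \partial_\nu h\big)
\]
is a compact perturbation of an isomorphism. It is injective by the strong maximum principle and Hopf's lemma. Hence $J$ is open in $[0,N]$. By $W^{2,p}$ and Schauder estimates, $J$ is closed if $c$ and $Dw$ are bounded independently of $s$.

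Fix $\psi\in C^\infty(\overline D)$ with $\partial_\nu\psi=1$. The minimum of $w+\psi$ and the maximum of $w-(N+1)\psi$ are attained in $D$. Evaluating the equation at these points gives $|c|\le C$.

Next, $v:=w-s\psi$ is of class $C^3$ in $D$ and $\partial_\nu v=0$. Differentiating this condition in the tangential direction $Dv$, we get $\partial_\nu|Dv|^2\le C_0|Dv|^2$ on $\partial D$, with $C_0$ depending only on $D$. So a positive maximum of $e^{-(C_0+1)\psi}|Dv|^2$ is interior. At such a point, both $\big|D|Dv|^2\big|$ and $\Delta|Dv|^2$ are at most $C|Dv|^2$. Inserting this in
\[
\tfrac12\Delta|Dv|^2=|D^2v|^2+q|Dw|^{q-2}Dw\cdot\big(\tfrac12D|Dv|^2+sD^2\psi\,Dv\big)-s\,Dv\cdot D\Delta\psi ,
\]
we find $(\Delta v)^2\le C(1+|Dw|)^{q+1}$. As $\Delta v\ge|Dw|^q-C$ and $2q>q+1$, the gradient is bounded at that point, hence everywhere. Thus $N\in J$.

For $s=N$ the function $w$ is nonconstant and has an interior minimum. The strong minimum principle then excludes $c\le0$.
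\end{proof}

\begin{lemma}[Legendre transform]\label{l:legendre}
Let $\Omega$ be a bounded convex domain, $c:=\Lambda(\Omega)$ and $\Omega_k:=\overline\Omega+\overline B_{1/k}$. For each integer $k\ge1$ there is $\varphi_k\in C^\infty(B_k)$ such that
\begin{equation}\label{f:constraint}
D^2\varphi_k>0,\qquad D\varphi_k(B_k)\subset\Omega_k,\qquad
\G\big(y,(D^2\varphi_k(y))^{-1}\big)\le c+\tfrac1k\quad\text{in }B_k .
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth convex domain $D$ with $\Omega\subset D\subset\Omega_k$. In case (E), let $w$ be given by Lemma~\ref{l:neumann} with $N=k+1$. In case (P), let $w=-\log u$, where $u$ is the eigenfunction of $D$. In both cases $\G(Dw,D^2w)$ is a constant, which is at most $c$ by the definition of $\Lambda(\Omega)$. Moreover, for $|y|<k+1$ the supremum
\[
\psi(y):=\sup_{x\in D}\big(x\cdot y-w(x)\big)
\]
is attained in $D$.

The function $\psi$ is convex and $D\psi\in\overline D$ almost everywhere. By Alexandrov's theorem \cite[Section~6.4]{EG}, it has a second order expansion at almost every $y$. Its Hessian $S(y)\ge0$ is the density of the absolutely continuous part of the nonnegative measure $D^2\psi$.

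Fix such a point $y\in B_{k+1}$ and a maximizer $x_0$, so that $x_0=D\psi(y)$ and $Dw(x_0)=y$. For $\varepsilon>0$ and $x$ near $x_0$, insert $h=(S+\varepsilon I)^{-1}(x-x_0)$ in the inequality $w(x)\ge x\cdot(y+h)-\psi(y+h)$. This gives
\[
w(x)\ge w(x_0)+y\cdot(x-x_0)+\tfrac12(S+\varepsilon I)^{-1}(x-x_0)\cdot(x-x_0).
\]
Hence $(S+\varepsilon I)^{-1}\le D^2w(x_0)$ for all $\varepsilon>0$. It follows that $S(y)>0$ and $\G(y,S(y)^{-1})\le c$. By uniform ellipticity, $S^{-1}$ is essentially bounded on $B_{k+1}$.

Let $\varphi_k:=\psi*\eta$, where $\eta\ge0$ is a mollifier supported in $B_1$. Then $D\varphi_k\in\overline D$ and $D^2\varphi_k\ge S*\eta>0$ in $B_k$. Matrix inversion is decreasing and convex, so $(D^2\varphi_k)^{-1}\le S^{-1}*\eta$. By monotonicity and Jensen's inequality,
\[
\G\big(y,(D^2\varphi_k(y))^{-1}\big)\le\int\G\big(y,S(z)^{-1}\big)\,\eta(y-z)\,dz .
\]
Since $\G$ is uniformly continuous on compact sets, the right-hand side is at most $c+1/k$ when the support of $\eta$ is small enough.
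\end{proof}

\subsection{On the mean radii of a convex body}

Let $\omega_j$ be the volume of the unit ball of $\R^j$, and let $\pi_L$ be the orthogonal projection onto a linear subspace $L$. Averages over subspaces or unit vectors always refer to the invariant probability measure. For a compact convex set $C$ and $1\le j\le n$, define $R_j(C)\ge0$ by
\[
\omega_jR_j(C)^j=\avg_{\dim L=j}\mathcal H^j(\pi_LC),
\]
and put $R_j(\Omega):=R_j(\overline\Omega)$. Then $R_n$ and $R_{n-1}$ are the radii of the balls with the same volume and with the same perimeter, while $R_1$ is the mean of the support function.

We recall the following facts from \cite[Chapters~5 and~7]{Schneider}. Each $R_j$ is continuous in the Hausdorff metric and increasing under inclusion, strictly so on bodies with interior points. One has $R_n\le\dots\le R_1$. If $R_j(C)=R_1(C)>0$ for some $j\ge2$, then $C$ is a ball.

\section{Reduction to a system of radial inequalities}\label{s:reduction}

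In Sections~\ref{s:reduction}--\ref{s:rigidity}, $\Omega$ is a bounded convex domain and $c:=\Lambda(\Omega)$. We let $R$ and $r$ be given by Lemma~\ref{l:radial}, and we set
\[
\kappa(\rho):=\Gamma\,\frac{\rho\,r'(\rho)^2}{r(\rho)^2},\qquad K(\rho):=c+\rho^q .
\]
By \eqref{f:profile}, $\kappa$ is integrable on $(s,\infty)$ for every $s>0$. Since $\Lambda(B_R)=c$ and larger balls have smaller values of $\Lambda$, inequalities \eqref{f:FK} and \eqref{f:perimeter} read
\[
R_n(\Omega)\ge R\quad\text{in case (E)},\qquad R_{n-1}(\Omega)\ge R\quad\text{in case (P)}.
\]

\begin{proposition}[Reduction to the radial inequalities]\label{p:reduction}
Let $\Phi_0\equiv1$, and let $\Phi_j:(0,\infty)\to[0,R_j(\Omega)^j]$, $1\le j\le n$, be nondecreasing. Put $E_j:=\Phi_j-r^j$. Assume that, for $1\le j\le n-1$ and $0<s<\rho$,
\begin{equation}\label{f:chain}
E_j(\rho)-E_j(s)\ge j\int_s^\rho\Big(r'E_{j-1}-\kappa\,\big(E_j^++rE_{j-1}^-\big)\Big)\,dt ,
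\end{equation}
where $E^\pm:=\max\{\pm E,0\}$. Then $E_j\ge0$ for $j\le n-1$, and $R_{n-1}(\Omega)\ge R$. If in addition, for all $\rho>0$,
\begin{equation}\label{f:last}
E_n(\rho)\ge\frac{n\rho\,E_{n-1}(\rho)}{K(\rho)}+n\int_0^\rho\frac{tK'(t)}{K(t)^2}\,E_{n-1}(t)\,dt,
\end{equation}
then $E_n\ge0$ and $R_n(\Omega)\ge R$.
\end{proposition}

\begin{proof}
We have $E_0=0$. Let $1\le j\le n-1$, assume that $E_{j-1}\ge0$, and suppose that $E_j(\rho)<0$ for some $\rho$. Set
\[
s_0:=\sup\big(\{0\}\cup\{s<\rho:E_j(s)\ge0\}\big).
\]
The function $\Phi_j$ is nonnegative and nondecreasing, and $r$ extends continuously by $r(0)=0$. Hence $\Phi_j(s)\ge r(s_0)^j$ for all positive $s\ge s_0$. It follows that $s_0<\rho$ and $\liminf_{s\downarrow s_0}E_j(s)\ge0$.

On $(s_0,\rho)$ we have $E_j^+=E_{j-1}^-=0$. So \eqref{f:chain} gives $E_j(\rho)\ge E_j(s)$ for $s\in(s_0,\rho)$, and letting $s\downarrow s_0$ we reach a contradiction. By induction $E_j\ge0$ for all $j\le n-1$.

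Since $K'>0$, inequality \eqref{f:last} then gives $E_n\ge0$. The bounds on the radii follow from $r(\rho)^j\le\Phi_j(\rho)\le R_j(\Omega)^j$ as $\rho\to\infty$.
\end{proof}

It remains to construct functions $\Phi_j$ satisfying \eqref{f:chain} and, in case (E), also \eqref{f:last}.

\section{Proof of the radial inequalities \eqref{f:chain} and \eqref{f:last}}\label{s:proof}

Let $\varphi_k$ be given by Lemma~\ref{l:legendre}, and let $A:=D^2\varphi_k$. We write $y=\rho\xi$ with $|\xi|=1$, and $\langle\,\cdot\,\rangle$ for the mean over $\partial B_\rho$. For a subspace $L$, we denote by $A_L$ the restriction of the quadratic form $A$ to $L$. If $\sigma_j$ is the $j$-th elementary symmetric function of the eigenvalues, set
\[
P_j:=\binom nj^{-1}\sigma_j(A),\qquad p_j:=\binom{n-1}j^{-1}\sigma_j(A_{\xi^\perp}).
\]
Since $\sigma_j$ is the sum of the principal minors of order $j$ in any orthonormal basis, $p_j$ is the average of $\det A_L$ over the $j$-dimensional subspaces of $\xi^\perp$. For $0\le j\le n$ and $0<\rho<k$, define
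\[
\Phi_j^k(\rho):=\frac{\rho^{j-n}}{\omega_n}\int_{B_\rho}P_j\,dy .
\]
Thus $\Phi_0^k=1$, $\Phi_j^k(0+)=0$ for $j\ge1$, and
\begin{equation}\label{f:polar}
\big(\rho^{n-j}\Phi_j^k\big)'=n\rho^{n-1}\langle P_j\rangle .
\end{equation}

\begin{lemma}[Flux identity]\label{l:flux}
For $0<\rho<k$,
\begin{align}
\Phi_j^k&=\rho^j\langle p_j\rangle,&&0\le j\le n-1,\label{f:flux}\\
(\Phi_j^k)'&=j\rho^{j-1}\Big\langle\avg_{\dim L=j,\ L\ni\xi}\det A_L\Big\rangle,&&1\le j\le n.\label{f:derivative}
\end{align}
\end{lemma}

\begin{proof}
The Newton tensor $T_j:=\partial\sigma_{j+1}/\partial A$ of a Hessian matrix is divergence free \cite{Reilly}. It satisfies $\tr T_j=(n-j)\sigma_j(A)$ and $T_j\xi\cdot\xi=\sigma_j(A_{\xi^\perp})$. The divergence theorem for the field $T_jy$ gives
\[
(n-j)\int_{B_\rho}\sigma_j(A)\,dy=\rho\int_{\partial B_\rho}\sigma_j(A_{\xi^\perp})\,d\mathcal H^{n-1}.
\]
This is \eqref{f:flux}, because $(n-j)\binom nj=n\binom{n-1}j$. Combining it with \eqref{f:polar}, we obtain
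\[
(\Phi_j^k)'=j\rho^{j-1}\binom{n-1}{j-1}^{-1}\big\langle\sigma_j(A)-\sigma_j(A_{\xi^\perp})\big\rangle ,
\]
where $\sigma_n(A_{\xi^\perp})=0$. In an orthonormal basis with first vector $\xi$, the difference in brackets is the sum of the $\binom{n-1}{j-1}$ principal minors of order $j$ which contain the first index. Averaging over all such bases yields \eqref{f:derivative}.
\end{proof}

\begin{lemma}[Geometric bounds for the fluxes]\label{l:geometric}
Let $C_\rho^k$ be the convex hull of $D\varphi_k(\overline B_\rho)$, and let $d:=\operatorname{diam}\Omega+2$. For $1\le j\le n$, the function $\Phi_j^k$ is increasing and
\begin{equation}\label{f:upper}
\Phi_j^k(\rho)\le R_j(C_\rho^k)^j\le R_j(\Omega_k)^j .
\end{equation}
Moreover, for $\rho<\rho'<k$,
\begin{equation}\label{f:width}
R_1(C_\rho^k)\le\Phi_1^k(\rho')+d\rho/\rho' .
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity is clear from \eqref{f:derivative}. Averaging first over $L\ni\xi$ and then over $\xi$ is the same as averaging first over the unit vectors of $L$ and then over $L$. So integrating \eqref{f:derivative} and using polar coordinates in $L$, we get
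\[
\omega_j\Phi_j^k(\rho)=\avg_{\dim L=j}\int_{B_\rho\cap L}\det A_L\,d\mathcal H^j .
\]
The gradient of $\varphi_k|_L$ is the injective map $\pi_LD\varphi_k$, whose Jacobian is $\det A_L$. The inner integral is therefore at most $\mathcal H^j(\pi_LC_\rho^k)$, which proves \eqref{f:upper}.

For $|y|\le\rho$, convexity gives $\big(D\varphi_k(\rho'\xi)-D\varphi_k(y)\big)\cdot(\rho'\xi-y)\ge0$. Hence
\[
D\varphi_k(y)\cdot\xi\le D\varphi_k(\rho'\xi)\cdot\xi+d\rho/\rho' .
\]
We take the supremum in $y$ and the mean in $\xi$. Since $P_1=\Delta\varphi_k/n$, the mean of $D\varphi_k(\rho'\xi)\cdot\xi$ equals $\Phi_1^k(\rho')$, and \eqref{f:width} follows.
\end{proof}

By Helly's theorem, along a subsequence each $\Phi_j^k$ converges pointwise on $(0,\infty)$ to a nondecreasing function $\Phi_j$. By \eqref{f:upper}, $0\le\Phi_j\le R_j(\Omega)^j$. These are the functions to which we apply Proposition~\ref{p:reduction}.

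\bigskip
{\bf Proof of \eqref{f:chain}.} Fix $1\le j\le n-1$ and $\rho<k$. At the point $y=\rho\xi$, put
\[
Q:=A^{-1},\qquad a:=Q\xi\cdot\xi>0,\qquad b:=\frac{\tr Q-a}{n-1}>0 .
\]

\medskip
\underbar{Step 1} (the equation on a level set of the gradient).

\smallskip
The average of $OQO^T$ over the orthogonal maps $O$ which fix $\xi$ is $a\,\xi\otimes\xi+b(I-\xi\otimes\xi)$. By convexity, invariance and \eqref{f:constraint},
\[
G(\rho,a,b)\le\G(y,Q)\le G(\rho,a_0,b_0)+\tfrac1k .
\]
Let $(\theta_1,\theta_2)$ be a subgradient of $G(\rho,\cdot,\cdot)$ at $(a_0,b_0)$. It does not depend on $\xi$, and by ellipticity $\theta_1\ge\mu$ and $0<\theta_2\le(n-1)M$. We have
\[
\theta_1(a-a_0)+\theta_2(b-b_0)\le\tfrac1k .
\]
The convexity of $s\mapsto1/s$ gives $a_0^2(1/a-1/a_0)\ge a_0-a$, and the same holds for $b$ and $b_0$. Setting $\alpha:=\theta_2b_0^2/(\theta_1a_0^2)$, we conclude that
\begin{equation}\label{f:tangent}
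\frac1a+\frac\alpha b\ \ge\ r'+\frac{\alpha r}\rho-\frac{(r')^2}{\mu k},\qquad 0<\alpha\le\rho\,\kappa(\rho).
\end{equation}

\medskip
\underbar{Step 2} (two algebraic estimates).

\smallskip
Let $L=\R\xi\oplus L'$, where $L'\subset\xi^\perp$ has dimension $j-1$. By the Schur complement formula,
\[
\frac{\det A_L}{\det A_{L'}}=\min_{v\in\xi+L'}Av\cdot v\ \ge\ \min_{v\cdot\xi=1}Av\cdot v=\frac1a .
\]
Averaging over $L'$ and using \eqref{f:derivative}, we get
\begin{equation}\label{f:alg1}
(\Phi_j^k)'\ge j\rho^{j-1}\Big\langle\frac{p_{j-1}}a\Big\rangle .
\end{equation}
Next, $Q_{\xi^\perp}\ge(A_{\xi^\perp})^{-1}$, and by Newton's inequalities the ratio $p_{i-1}/p_i$ is nondecreasing in $i$. Therefore
\[
b\ge\frac{\tr(A_{\xi^\perp})^{-1}}{n-1}=\frac{p_{n-2}}{p_{n-1}}\ge\frac{p_{j-1}}{p_j}.
\]
By the flux identity \eqref{f:flux}, this implies
\begin{equation}\label{f:alg2}
\Phi_j^k\ge\rho^j\Big\langle\frac{p_{j-1}}b\Big\rangle .
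\end{equation}

\medskip
\underbar{Step 3} (conclusion).

\smallskip
We multiply \eqref{f:tangent} by $j\rho^{j-1}p_{j-1}$ and take the mean over $\partial B_\rho$. By \eqref{f:alg1}, \eqref{f:alg2}, and \eqref{f:flux} with index $j-1$,
\[
(\Phi_j^k)'+\frac{j\alpha}\rho\,\Phi_j^k\ \ge\ j\Big(r'+\frac{\alpha r}\rho-\frac{(r')^2}{\mu k}\Big)\Phi_{j-1}^k .
\]
Without the term in $1/k$, the pair $(r^j,r^{j-1})$ satisfies this relation with equality. Subtracting, and using $0<\alpha/\rho\le\kappa$, we find for $E_j^k:=\Phi_j^k-r^j$
\[
(E_j^k)'\ge j\,r'E_{j-1}^k-j\kappa\,\big((E_j^k)^++r\,(E_{j-1}^k)^-\big)-\frac{j(r')^2}{\mu k}\,\Phi_{j-1}^k .
\]
This inequality no longer involves the choice of subgradient. Integrating over $(s,\rho)$ and letting $k\to\infty$, we obtain \eqref{f:chain} by dominated convergence. \qed

\bigskip
{\bf Proof of \eqref{f:last} in case (E).} Put $K_k:=K+1/k$. Condition \eqref{f:constraint} says that $\tr A^{-1}\le K_k(\rho)$, that is, $nP_{n-1}\le K_k(\rho)P_n$. Since $K_k$ is constant on $\partial B_\rho$, identity \eqref{f:polar} gives
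\[
(\Phi_n^k)'\ge\frac{n\,(\rho\,\Phi_{n-1}^k)'}{K_k}.
\]
Integrating by parts and letting $k\to\infty$, we get
\[
\Phi_n(\rho)\ge\frac{n\rho\,\Phi_{n-1}(\rho)}{K(\rho)}+n\int_0^\rho\frac{tK'(t)}{K(t)^2}\,\Phi_{n-1}(t)\,dt .
\]
By \eqref{f:profile} we have $K=1/r'+(n-1)\rho/r$, which is the same as $(r^n)'=n(\rho\,r^{n-1})'/K$. So the last inequality becomes an equality when $(\Phi_n,\Phi_{n-1})$ is replaced by $(r^n,r^{n-1})$. The difference of the two relations is \eqref{f:last}. \qed

\medskip
Together with Proposition~\ref{p:reduction}, this proves \eqref{f:FK} and \eqref{f:perimeter} for convex domains.

\section{Rigidity}\label{s:rigidity}

Put $m:=n$ in case (E) and $m:=n-1$ in case (P). Under the assumptions of the two theorems $m\ge2$, and equality in \eqref{f:FK} or \eqref{f:perimeter} means that $R_m(\Omega)=R$. We first show that equality descends along the chain to the mean width.

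\begin{proposition}[Rigidity of the fluxes]\label{p:rigid-flux}
If $R_m(\Omega)=R$, then $\Phi_1=r$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
We have $0\le E_m\le R^m-r^m$, so $E_m(\rho)\to0$ as $\rho\to\infty$. Observe also that if some $E_j$ vanishes almost everywhere, then it vanishes identically, because $\Phi_j$ is monotone and $r$ is continuous.

In case (E), letting $\rho\to\infty$ in \eqref{f:last} gives $E_{n-1}=0$. In case (P), letting $\rho\to\infty$ in \eqref{f:chain} gives
\[
E_{n-1}(s)\le(n-1)\int_s^\infty\kappa\,E_{n-1}\,dt\qquad\text{for all }s>0 .
\]
Since $E_{n-1}$ is bounded and nonnegative and $\kappa\in L^1(s,\infty)$, Gronwall's lemma again gives $E_{n-1}=0$.

Finally, if $E_j=0$ for some $2\le j\le n-1$, then \eqref{f:chain} reduces to $\int_s^\rho r'E_{j-1}\,dt\le0$, so that $E_{j-1}=0$. By descending induction, $E_1=0$.
\end{proof}

\begin{proposition}[Rigidity of the domain]\label{p:rigid-domain}
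If $R_m(\Omega)=R$, then $\Omega$ is a ball.
\end{proposition}

\begin{proof}
Fix $\rho>0$. By Blaschke's selection theorem, a subsequence of the sets $C_\rho^k$ converges to a compact convex set $C_\rho\subset\overline\Omega$. From \eqref{f:upper} and $E_m\ge0$ we get $R_m(C_\rho)\ge r(\rho)$. From \eqref{f:width} and Proposition~\ref{p:rigid-flux} we get $R_1(C_\rho)\le r(\rho')+d\rho/\rho'$ for every $\rho'>\rho$. Hence $R_1(C_\rho)\le R$.

A second selection, as $\rho\to\infty$, produces a compact convex set $C\subset\overline\Omega$ with
\[
R\le R_m(C)\le R_1(C)\le R .
\]
As $m\ge2$, the set $C$ is a ball. Since $R_m(C)=R_m(\Omega)$, strict monotonicity gives $C=\overline\Omega$.
\end{proof}

Theorem~\ref{t:ergodic}\,(i) and Theorem~\ref{t:pucci} are now proved.

\section{Simply connected planar domains}\label{s:plane}

In the plane the chain has a single link, and the topological degree of $Dw$ can take the place of convexity. Throughout this section $n=2$ and we are in case (E).

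Let $w$ be a $C^2$ solution to \eqref{f:HJ} with $c>0$. Let $r$, $a_0$, $b_0$ be given by Lemma~\ref{l:radial} for this value of $c$, and let $K(\rho)=c+\rho^q$. Where $g:=|Dw|$ is positive, we set
\[
e:=\frac{Dw}g,\qquad a:=D^2w\,e\cdot e,\qquad
\delta:=\big(a-a_0(g)\big)^2+\big(D^2w\,e\cdot e^\perp\big)^2 .
\]
The set $\{g=0\}$ is negligible, since $D^2w=0$ almost everywhere on it while $\Delta w>0$.

\begin{proposition}[Area estimate]\label{p:area}
Let $D$ be a smooth, bounded, simply connected planar domain, and let $(w,c)$ be given by Lemma~\ref{l:neumann}. Then
\begin{equation}\label{f:area}
|D|\ge\pi\,r(N)^2+\int_{\{0<g<N\}}\frac{\delta}{a_0(g)^2}\,dx .
\end{equation}
\end{proposition}

\begin{proof}
For $0<\rho<N$ the set $\{g<\rho\}$ is relatively compact in $D$. Consider the flux
\[
T(\rho):=\int_{\{g<\rho\}}\Delta w\,dx=\int_{\{g<\rho\}}K(g)\,dx .
\]
It is nondecreasing, $T(0+)=0$, and the measure $dT$ is the image of $K(g)\,dx$ under $g$.

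\emph{Step 1: Two integral identities.}
Let $\zeta\in C_c((0,N))$ and $Z(\rho):=\int_\rho^N\zeta(s)\,ds/s$. The field $Z(g)Dw$ is of class $C^1$ with compact support, and its divergence is $Z(g)\Delta w-\zeta(g)a$. By Fubini's theorem,
\begin{equation}\label{f:planar-flux}
\int_D\zeta(g)\,a\,dx=\int_0^N\zeta(\rho)\,\frac{T(\rho)}\rho\,d\rho .
\end{equation}
For $|y|<N$ we have $(Dw-y)\cdot\nu>0$ on $\partial D$. So the degree of $Dw$ at $y$ is the winding number of $\nu$, which equals $1$ because $\partial D$ is a single Jordan curve. The degree formula gives
\begin{equation}\label{f:planar-degree}
\int_D\zeta(g)\det D^2w\,dx=2\pi\int_0^N\zeta(\rho)\,\rho\,d\rho .
\end{equation}

\emph{Step 2: The differential equation for the flux.}
Computing the determinant in the basis $(e,e^\perp)$ and using $\Delta w=K(g)$, we find
\[
\det D^2w=a_0^2+(K-2a_0)\,a-\delta ,
\]
where $a_0$ and $K$ are evaluated at $g$. We multiply by $\zeta K/a_0^2$ and integrate over $D$. By \eqref{f:planar-flux} and \eqref{f:planar-degree}, as measures on $(0,N)$,
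\begin{equation}\label{f:planar-ode}
dT=\Big(\frac{2\pi\rho K}{a_0^2}+\chi\,T\Big)\,d\rho+d\omega,\qquad
\chi:=\frac{K\,(2a_0-K)}{\rho\,a_0^2}.
\end{equation}
Here $\omega\ge0$ is the image under $g$ of $K(g)\,\delta\,a_0(g)^{-2}\,dx$. Since $K=a_0+b_0$, the bounds \eqref{f:profile-E} show that $\chi$ is nonnegative and bounded on $(0,N)$.

\emph{Step 3: Comparison with the disk.}
Let $T_0:=2\pi\rho\,r$. Using $K=1/r'+\rho/r$, we obtain
\[
T_0'=K\,(\pi r^2)'=\frac{2\pi\rho K}{a_0^2}+\chi\,T_0 .
\]
Thus $E:=T-T_0$ satisfies $dE=\chi E\,d\rho+d\omega$ and $E(0+)=0$. The function $E(\rho)\exp(-\int_0^\rho\chi)$ is then nondecreasing, so $E\ge0$, and consequently $dE\ge d\omega$. It follows that
\[
|D|\ge\int_{(0,N)}\frac{dT}K\ge\pi\,r(N)^2+\int_{(0,N)}\frac{d\omega}K ,
\]
which is \eqref{f:area}.
\end{proof}

{\bf Proof of Theorem~\ref{t:ergodic}\,(ii).}
We use the interior gradient estimate of \cite{Lions} and \cite[Appendix]{LL}: if $w$ solves \eqref{f:HJ} in a ball $B_\varepsilon(x)$, with $0\le c\le c_0$, then $|Dw(x)|\le C(q,\varepsilon,c_0)$.

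By the Riemann mapping theorem, $\Omega$ is the increasing union of smooth simply connected domains $D_k\Subset\Omega$. Let $(w_k,c_k)$ be given by Lemma~\ref{l:neumann} on $D_k$ with $N=k$, normalized to vanish at a fixed point of $D_1$. We have $c_k\le c_q(D_1)$. Also $\pi\,r(1;c_k)^2\le|\Omega|$ by \eqref{f:area}, so that $\inf_kc_k>0$ by the scaling law in \eqref{f:profile-E}.

By the gradient estimate and Schauder theory, along a subsequence $c_k\to c>0$ and $w_k\to w$ in $C^2_{\rm loc}(\Omega)$. The limit solves \eqref{f:HJ} in $\Omega$, hence $c\le c_q(\Omega)$. Let $R$ be the radius for which $c_q(B_R)=c$. By the scaling law, $r(k;c_k)\to R$ and $r(\,\cdot\,;c_k)\to r(\,\cdot\,;c)$ in $C^1_{\rm loc}(0,\infty)$. Applying Fatou's lemma to \eqref{f:area}, we get
\begin{equation}\label{f:area-limit}
|\Omega|\ge\pi R^2+\int_{\{g>0\}}\frac\delta{a_0(g)^2}\,dx ,
\end{equation}
where $g$ and $\delta$ now refer to $w$. In particular $c_q(\Omega^*)\le c_q(B_R)=c\le c_q(\Omega)$.

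Assume that equality holds. Then $|\Omega|=\pi R^2$, and \eqref{f:area-limit} forces $\delta=0$ on $\{g>0\}$. On this set
\[
D^2w=a_0(g)\,e\otimes e+b_0(g)\,e^\perp\otimes e^\perp .
\]
Let $Y(y):=r(|y|)\,y/|y|$, with $Y(0):=0$. This map is the inverse of the gradient of the radial solution, so it is a $C^1$ map of $\R^2$ onto $B_R$. The last formula says that the differential of $Y\circ Dw$ is the identity on the dense set $\{g>0\}$, hence in all of $\Omega$. As $\Omega$ is connected, $Y(Dw(x))=x-x_0$ for some $x_0\in\R^2$. Therefore $\Omega\subset B_R(x_0)$, and the two sets have the same area. \qed

\begin{thebibliography}{99}

\bibitem{ALL}
O.~Alvarez, J.-M.~Lasry and P.-L.~Lions,
\emph{Convex viscosity solutions and state constraints},
J. Math. Pures Appl. (9) \textbf{76} (1997), 265--288.

\bibitem{Armstrong}
S.~N.~Armstrong,
\emph{Principal eigenvalues and an anti-maximum principle for homogeneous fully nonlinear elliptic equations},
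J. Differential Equations \textbf{246} (2009), 2958--2987.

\bibitem{BPT}
G.~Barles, A.~Porretta and T.~Tabet Tchamba,
\emph{On the large time behavior of solutions of the Dirichlet problem for subquadratic viscous Hamilton--Jacobi equations},
J. Math. Pures Appl. (9) \textbf{94} (2010), 497--519.

\bibitem{BL}
I.~Birindelli and F.~Leoni,
\emph{Symmetry minimizes the principal eigenvalue: an example for the Pucci's sup operator},
Math. Res. Lett. \textbf{21} (2014), 953--967.

\bibitem{Cabre}
X.~Cabr\'e,
\emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions},
Discrete Contin. Dyn. Syst. \textbf{20} (2008), 425--457.

\bibitem{CC}
L.~A.~Caffarelli and X.~Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations},
Amer. Math. Soc. Colloq. Publ., vol.~43, Providence, 1995.

\bibitem{CLM}
A.~Colesanti, M.~Ludwig and F.~Mussnig,
\emph{The Hadwiger theorem on convex functions, II: Cauchy--Kubota formulas},
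Amer. J. Math. \textbf{147} (2025).

\bibitem{CF20}
G.~Crasta and I.~Fragal\`a,
\emph{The Brunn--Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators},
Adv. Math. \textbf{359} (2020), 106855.

\bibitem{CF26}
G.~Crasta and I.~Fragal\`a,
\emph{Faber--Krahn inequality for homogeneous normalized $p$-Laplacian type operators},
preprint (2026), arXiv:2610.23593.

\bibitem{EG}
L.~C.~Evans and R.~F.~Gariepy,
\emph{Measure Theory and Fine Properties of Functions},
CRC Press, Boca Raton, 1992.

\bibitem{Faber}
G.~Faber,
\emph{Beweis, dass unter allen homogenen Membranen von gleicher Fl\"ache und gleicher Spannung die kreisf\"ormige den tiefsten Grundton gibt},
Sitzungsber. Bayer. Akad. Wiss. (1923), 169--172.

\bibitem{FGMP}
V.~Ferone, E.~Giarrusso, B.~Messano and M.~R.~Posteraro,
\emph{Isoperimetric inequalities for an ergodic stochastic control problem},
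Calc. Var. Partial Differential Equations \textbf{46} (2013), 749--768.

\bibitem{Krahn}
E.~Krahn,
\emph{\"Uber Minimaleigenschaften der Kugel in drei und mehr Dimensionen},
Acta Comm. Univ. Tartu (Dorpat) A \textbf{9} (1926), 1--44.

\bibitem{LL}
J.-M.~Lasry and P.-L.~Lions,
\emph{Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem},
Math. Ann. \textbf{283} (1989), 583--630.

\bibitem{Lions}
P.-L.~Lions,
\emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre},
J. Analyse Math. \textbf{45} (1985), 234--254.

\bibitem{MV}
M.~Mallick and R.~B.~Verma,
\emph{Shape optimization for the principal eigenvalue of the Pucci operator in three dimensions},
preprint (2026), arXiv:2603.24362.

\bibitem{QS}
A.~Quaas and B.~Sirakov,
\emph{Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators},
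Adv. Math. \textbf{218} (2008), 105--135.

\bibitem{Reilly}
R.~C.~Reilly,
\emph{On the Hessian of a function and the curvatures of its graph},
Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem{Salani}
P.~Salani,
\emph{Combination and mean width rearrangements of solutions of elliptic equations in convex sets},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 763--783.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Tso}
K.~Tso,
\emph{On symmetrization and Hessian equations},
J. Analyse Math. \textbf{52} (1989), 94--106.

\end{thebibliography}
\end{document}
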